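\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ca}{\widetilde{\angle}}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}
\title{The Tits alternative beyond visibility spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a group, not necessarily finitely generated, acting properly discontinuously on a CAT(0) space $X$ with the bounded packing property. We prove that $\Gamma$ either contains a nonabelian free subgroup or is (locally finite)-by-(almost solvable), provided that antipodal points at infinity are joined by geodesics. A sublinear form of this condition suffices. This extends the theorem of Ji and Wu from visibility spaces to a class that contains spaces of every rank and is closed under products. With no condition at infinity, we show that $\Gamma$ either is (locally finite)-by-(almost solvable) or satisfies no law, and in the latter case has infinite girth if it is finitely generated. Bounded packing cannot be dropped: there is an infinite finitely generated torsion group acting properly discontinuously on a proper CAT($-1$) space.
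\end{abstract}

\maketitle

\section{Introduction}

Tits \cite{Tits} proved that a finitely generated linear group without nonabelian free subgroups is almost solvable, that is, it has a solvable subgroup of finite index. Whether something similar holds for groups acting on spaces of nonpositive curvature is a long-standing problem, open even for cocompact actions.

The known answers rely on additional structure. Sageev and Wise \cite{SW} treated cube complexes, and Osajda and Przytycki \cite{OP} treated two-dimensional complexes. Stadler \cite{St} proved the alternative for groups acting geometrically on CAT(0) spaces without $3$-flats. Caprace and Monod \cite{CM} described the amenable isometry groups of proper cocompact CAT(0) spaces.

A metric space has the \emph{bounded packing property} if for all $r>\delta>0$ every ball of radius $r$ is covered by a uniformly bounded number of balls of radius $\delta$. A CAT(0) space $X$ is a \emph{visibility space} if any two distinct points of its boundary $X(\infty)$ are joined by a geodesic line. Ji and Wu \cite[Theorem 1.2]{JW} showed that a finitely generated group acting properly discontinuously on a visibility space with bounded packing is almost nilpotent or contains a nonabelian free subgroup. Without visibility, Hou, Izeki, Ji, Karlsson and Wu \cite[Theorem 1.2(1)]{HIJKW} showed that such a group is finite if it has bounded exponent. These are the two results closest to ours. Both point towards the following question.

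\begin{question}\label{question}
Let $\Gamma$ act properly discontinuously by isometries on a CAT(0) space with the bounded packing property. If $\Gamma$ has no nonabelian free subgroup, does it have a locally finite normal subgroup with almost solvable quotient?
\end{question}

Visibility forbids flat planes, and so excludes all spaces of higher rank. We replace it by a condition on antipodal points only. Fix $o\in X$, let $\gamma_\xi$ be the ray from $o$ to $\xi\in X(\infty)$, and put
\[
\Delta_t(\xi,\eta)=2t-d(\gamma_\xi(t),\gamma_\eta(t)).
\]
The points $\xi,\eta$ are \emph{antipodal} if their Tits angle is $\pi$. Equivalently, $\Delta_t(\xi,\eta)=o(t)$.

\begin{definition}\label{def}
A proper CAT(0) space $X$ is a \emph{weak visibility space} if for every $\xi\in X(\infty)$ there is a function $\psi_\xi\geq1$ with $\psi_\xi(t)=o(t)$ such that
\[
\Delta_t(\xi,\eta)=O(\psi_\xi(t))\quad\text{for every antipode $\eta$ of $\xi$.}
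\]
The implied constant may depend on $\xi$ and $\eta$.
\end{definition}

Each antipode satisfies some sublinear bound by definition, so the condition asks only that one rate serve all antipodes of a given point. It holds with $\psi_\xi=1$ whenever antipodal points are joined by geodesic lines. Our main result answers Question \ref{question} for these spaces.

\begin{theorem}\label{main}
Let $\Gamma$ be a group acting properly discontinuously by isometries on a weak visibility space $X$ with the bounded packing property. Then exactly one of the following holds:
\begin{enumerate}
\item $\Gamma$ contains a nonabelian free subgroup;
\item $\Gamma$ has a locally finite normal subgroup $T$ such that $\Gamma/T$ is almost solvable.
\end{enumerate}
If $X$ is a visibility space, then (2) holds if and only if the limit set satisfies $|\cL(\Gamma)|\leq2$. In that case $\Gamma/T$ can be taken almost nilpotent, and every finitely generated subgroup of $\Gamma$ is almost nilpotent.
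\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(a)] For finitely generated $\Gamma$, the last part of Theorem \ref{main} is the theorem of Ji and Wu. Weak visibility also holds for Euclidean spaces, symmetric spaces of noncompact type, locally compact Euclidean buildings and spaces with isolated flats. It passes to finite products and to closed convex subspaces (Lemma \ref{examples}). The proof uses no linear, cellular or product structure, no cocompactness and no geodesic completeness. We do not claim to recover the results of \cite{SW,OP,St}.
\item[(b)] Both parts of conclusion (2) are needed. The solvable group $\Z[1/2]\rtimes\Z$ acts properly discontinuously on the product of the hyperbolic plane and a regular tree. The groups $A_5\wr\Z$ and $\bigoplus_{\mathbb N}A_5$ are not almost solvable. They act properly discontinuously on a product of two trees of bounded valence and on one such tree, respectively.
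\end{enumerate}
\end{remark}

We have not been able to remove weak visibility from Theorem \ref{main}, so Question \ref{question} remains open in general. A positive answer would include the Tits alternative for all CAT(0) groups. What we prove with no condition at infinity is that relations of any bounded length can be avoided. Recall that a finitely generated group has \emph{infinite girth} if, for every $L$, it has a finite generating tuple satisfying no nontrivial reduced relation of length at most $L$.

\begin{theorem}\label{general}
Let $\Gamma$ be a group acting properly discontinuously by isometries on a CAT(0) space with the bounded packing property. Then exactly one of the following holds:
\begin{enumerate}
\item $\Gamma$ is nonamenable and satisfies no law, and each of its finitely generated nonamenable subgroups has infinite girth;
\item $\Gamma$ has a locally finite normal subgroup with almost solvable quotient.
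\end{enumerate}
In particular, a subgroup of a CAT(0) group that is not almost abelian satisfies no law, and has infinite girth if it is finitely generated.
\end{theorem}

This extends \cite[Theorem 1.2(1)]{HIJKW} from the laws $x^N=1$ to all laws. For earlier work on girth, see \cite{Ak,ABGM}. The same arguments give a geometric statement that needs neither discreteness nor bounded packing.

\begin{theorem}\label{geometric}
Let $G$ be a group of isometries of a proper CAT(0) space $X$ that fixes no point of $X(\infty)$ and preserves no flat. Then $G$ satisfies no law. If $X$ is a weak visibility space, then $G$ contains a nonabelian free subgroup acting properly discontinuously on $X$.
\end{theorem}

\noindent Here is an outline of the proofs. If $\Gamma$ is nonamenable, a symmetric random walk on it has positive drift. Any fixed reduced word in two long random elements then traces an almost straight path, which gives the statements on laws and girth. This argument extends the block swap of \cite[Lemma 3.2]{HIJKW}; see also \cite[Section 3]{Sch}.

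To control all words at once, we play ping-pong on the support $\Lambda$ of the limit distribution of the walk, rather than on the limit set. Almost every pair in $\Lambda$ is antipodal, but ping-pong needs open sets of antipodes. The new step is to obtain them from the Baire category theorem, and it is the only place where weak visibility is used.

If $\Gamma$ is amenable, we iterate transverse spaces as in \cite{CM,JW}. The uniform bounds of Breuillard, Green and Tao \cite{BGT} then take the place of cocompactness and of finite generation.\\

The alternatives above apply in particular to torsion groups. The following contains \cite[Theorem 1.5]{JW} and \cite[Theorem 1.2(1)]{HIJKW}.

\begin{corollary}\label{torsion}
Let $\Gamma$ be a finitely generated torsion group acting properly discontinuously by isometries on a CAT(0) space $X$ with the bounded packing property. If $X$ is a weak visibility space, or if $\Gamma$ is amenable or satisfies a law, then $\Gamma$ is finite.
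\end{corollary}

Ji and Wu ask whether such a group must be finite when $X$ is only assumed to be proper \cite[Question 1.4]{JW}. The answer is no, even for visibility spaces.

\begin{theorem}\label{example}
Every countable group with the Haagerup property acts properly discontinuously by isometries on a proper CAT($-1$) space. In particular, there is an infinite finitely generated torsion group with such an action.
\end{theorem}

So bounded packing cannot be dropped from Theorem \ref{main}, Theorem \ref{general} or Corollary \ref{torsion}. The ingredients of this example are known from the study of infinite-dimensional hyperbolic space \cite{DSU}, but we have not seen the consequence recorded.

\subsection*{Plan of the paper}
Section \ref{prelim} collects background and examples. Theorem \ref{example} is proved in Section \ref{sec-torsion}. Sections \ref{sec-girth} and \ref{sec-free} treat actions with positive drift. Section \ref{sec-solv} treats amenable groups and completes the remaining proofs.

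\section{Preliminaries}\label{prelim}

All CAT(0) spaces are complete, balls are closed, and a point counts as a flat. A CAT(0) space with bounded packing is proper. An action on a proper space is properly discontinuous exactly when $\{g:d(o,go)\leq R\}$ is finite for every $R$. Our general reference is \cite{BH}.

\subsection*{The geometric boundary}
Let $X$ be a proper CAT(0) space. With the cone topology, $X\cup X(\infty)$ is compact and metrizable. We write $\ca_x(y,z)$ for the Euclidean comparison angle at $x$. It does not increase when $y$ and $z$ move towards $x$ along geodesics.

For fixed $t$, the function $\Delta_t$ is continuous on $X(\infty)^2$. In $t$, it is nondecreasing by the triangle inequality, while $\Delta_t/t$ is nonincreasing by convexity. The limit of $\Delta_t/t$ is $2-2\sin(\angle(\xi,\eta)/2)$, where $\angle$ is the Tits angle \cite[II.9.8]{BH}. Hence the antipodal pairs form the $G_\delta$ set
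\begin{equation}\label{gdelta}
\bigcap_{k\geq1}\bigcup_{t>0}\{(\xi,\eta):\Delta_t(\xi,\eta)<t/k\}.
\end{equation}
By Dini's theorem, a nonempty compact set $K\subset X(\infty)$ consists of antipodes of $\xi$ if and only if
\begin{equation}\label{dini}
\lim_{t\to\infty}\max_{\eta\in K}\Delta_t(\xi,\eta)/t=0.
\end{equation}

\subsection*{Weak visibility spaces}
Moving $o$ changes $\Delta_t$ by a bounded amount, so Definition \ref{def} does not depend on the base point.

\begin{lemma}\label{examples}
A proper CAT(0) space is a weak visibility space in each of the following cases:
\begin{enumerate}
\item[(a)] any two antipodal points are joined by a geodesic line;
\item[(b)] every component of its Tits boundary is compact in the Tits metric;
\item[(c)] it is a closed convex subspace of a weak visibility space, or a product of two weak visibility spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
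(a) A line from $\xi$ to $\eta$ at distance $r$ from $o$ gives $\Delta_t(\xi,\eta)\leq2r$.

(b) Points in different components are joined by a line \cite[II.9.21]{BH}. The antipodes of $\xi$ in its own component form a set $K$ that is compact in the Tits metric, and hence in the cone topology. By \eqref{dini} we may take $\psi_\xi(t)=1+\max_{\eta\in K}\Delta_t(\xi,\eta)$, or $\psi_\xi=1$ if $K$ is empty.

(c) The first case is immediate. In $X_1\times X_2$, write
\[
\gamma_\xi(t)=(\gamma_{\xi_1}(t\cos\alpha),\gamma_{\xi_2}(t\sin\alpha)),\qquad 0\leq\alpha\leq\pi/2.
\]
The boundary of a product is a spherical join. So an antipode $\eta$ has the same slope $\alpha$, and $\eta_i$ is antipodal to $\xi_i$ in each factor where the ray is nonconstant. The inequality $\sqrt{d_1^2+d_2^2}\geq d_1\cos\alpha+d_2\sin\alpha$ and the monotonicity of $\Delta_t$ give
\[
\Delta_t(\xi,\eta)\leq\Delta_t(\xi_1,\eta_1)+\Delta_t(\xi_2,\eta_2),
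\]
where a constant factor contributes no term. Take $\psi_\xi$ to be the corresponding sum.
\end{proof}

Case (a) covers visibility spaces. It also covers Euclidean spaces, symmetric spaces of noncompact type and Euclidean buildings, since there any two boundary points lie in the boundary of a common flat. Case (b) covers spaces with isolated flats \cite{HK}.

\subsection*{Random walks}
Let a countable group $\Gamma$ act isometrically on $X$. Call a probability measure $\mu$ on $\Gamma$ \emph{admissible} if it is symmetric, its support generates $\Gamma$, and $\sum_g\mu(g)d(o,go)^2<\infty$. Such measures always exist. Let $w_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\mu$. By Kingman's theorem, $d(o,w_no)/n$ converges almost surely to a constant $\ell$, the \emph{drift}.

\begin{theorem}[Karlsson--Margulis \cite{KM}]\label{KM}
If $\ell>0$, then almost surely there is $\xi\in X(\infty)$ with $d(w_no,\gamma_\xi(\ell n))=o(n)$. In particular, $w_no\to\xi$.
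\end{theorem}

\begin{theorem}[Izeki {\cite[Theorem A]{Iz}}]\label{Iz}
If $X$ is proper, $\mu$ is admissible and $\ell=0$, then $\Gamma$ fixes a point of $X(\infty)$ or preserves a flat.
\end{theorem}

The next argument goes back to Guivarc'h \cite{Gu}.

\begin{lemma}\label{drift}
Let $\Gamma$ be nonamenable and act properly discontinuously on a CAT(0) space $X$ with bounded packing. Then $\ell>0$ for every admissible $\mu$.
\end{lemma}

\begin{proof}
Suppose that every ball of radius $2$ is covered by $P$ unit balls. Since $X$ is geodesic, induction shows that a ball of radius $R$ is covered by at most $P^R$ unit balls. Each unit ball contains $go$ for at most $K=\#\{g:d(o,go)\leq2\}$ elements $g$. By Kesten's criterion \cite{Kes}, there is $\rho<1$ with $\mu^{*n}(g)\leq\rho^n$ for all $g$ and $n$. Therefore
\[
\mathbb P\bigl(d(o,w_no)\leq\varepsilon n\bigr)\leq KP^{\varepsilon n}\rho^n,
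\]
which tends to $0$ if $\varepsilon>0$ is small.
\end{proof}

\subsection*{Transverse spaces}
For $\xi\in X(\infty)$, give the rays to $\xi$ the pseudometric $d_\xi(r,r')=\inf_{t,t'}d(r(t),r'(t'))$. Its completion is the \emph{transverse space} $X_\xi$. The natural map $\pi_\xi:X\to X_\xi$ is $1$-Lipschitz and has dense image.

The stabilizer of $\xi$ acts on $X_\xi$ and carries the \emph{Busemann character} $\beta_\xi(g)=b_\xi(gx)-b_\xi(x)$, where $b_\xi$ is a Busemann function. If $\beta_\xi(g)=0$ and $r$ is the ray from $x$ to $\xi$, then
\begin{equation}\label{lift}
d_\xi(\pi_\xi x,g\pi_\xi x)=\lim_{t\to\infty}d(r(t),gr(t)).
\end{equation}

\begin{theorem}[{\cite[Proposition 3.3]{CM}}]\label{depth}
If $X$ is a CAT(0) space with bounded packing, then so is $X_\xi$. There is no infinite sequence $X=X_0,X_1,X_2,\dots$ in which each space is a transverse space of the previous one.
\end{theorem}

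\begin{theorem}[Adams--Ballmann \cite{AB}]\label{AB}
An amenable group acting isometrically on a proper CAT(0) space fixes a point at infinity or preserves a flat. Every amenable subgroup of a CAT(0) group is almost abelian.
\end{theorem}

\section{Infinite torsion groups}\label{sec-torsion}

A countable group has the \emph{Haagerup property} if it acts by affine isometries on a real Hilbert space $H$ so that, for every $r$, only finitely many of its elements $g$ satisfy $\|g\cdot0\|\leq r$.

\begin{proof}[Proof of Theorem \ref{example}]
Let $\Gamma$ act on $H$ in this way, and put $v_g=g\cdot0$. Consider the upper half-space $\mathbb H=H\times(0,\infty)$ with
\begin{equation}\label{hyp}
\cosh d\bigl((v,y),(v',y')\bigr)=1+\frac{\|v-v'\|^2+(y-y')^2}{2yy'}.
\end{equation}
This is a complete CAT($-1$) space, and $\Gamma$ acts on it isometrically through the first coordinate. Let $o=(0,1)$, let $Y$ be the convex hull of $\Gamma o$, and let $X$ be the closure of $Y$. Then $X$ is a complete $\Gamma$-invariant CAT($-1$) space, and $\cosh d(o,go)=1+\|v_g\|^2/2$. It therefore suffices to show that bounded subsets of $Y$ are totally bounded.

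Geodesics of $\mathbb H$ are vertical lines and semicircles orthogonal to $H$. Hence the injection $(v,y)\mapsto(v,\|v\|^2+y^2)$ carries geodesic segments onto straight segments. So every $(v,y)\in Y$ has the form
\[
v=\sum_g\lambda_gv_g,\qquad \|v\|^2+y^2=1+\sum_g\lambda_g\|v_g\|^2
\]
for a finitely supported probability vector $(\lambda_g)$.

Suppose that $d(o,(v,y))\leq R$. By \eqref{hyp}, we have $e^{-R}\leq y\leq e^R$ and $\|v\|^2+y^2\leq M:=2e^R\cosh R$. For each $r>0$ it follows that
\[
\sum_{\|v_g\|>r}\lambda_g\|v_g\|\leq M/r.
\]
Thus $v$ lies within $M/r$ of the convex hull of the finite set $\{v_g:\|v_g\|\leq r\}$, which contains $0$. As $r$ is arbitrary, the possible $v$ form a totally bounded subset of $H$. By \eqref{hyp} and the bounds on $y$, the set $Y\cap B(o,R)$ is totally bounded.

Finally, Grigorchuk's group is an infinite finitely generated amenable torsion group \cite{Gr}, and countable amenable groups have the Haagerup property \cite{BCV}.
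\end{proof}

\section{Generating sets of large girth}\label{sec-girth}

In this section $X$ is any CAT(0) space, and $\Gamma$ is a countable group acting on it by isometries. We fix an admissible measure $\mu$ with drift $\ell>0$. Let $g_n,h_n$ be independent random elements with law $\mu^{*2n}$.

\begin{proposition}\label{straight}
Let $x_1\cdots x_L$ be a nonempty reduced word in $a^{\pm1},b^{\pm1}$, and let $c_1,\dots,c_L\in\Gamma$. Let $u_n$ be the value of $x_1c_1\cdots x_Lc_L$ at $(a,b)=(g_n,h_n)$. Then $d(o,u_no)/n\to2L\ell$ in probability.
\end{proposition}

\begin{proof}
Write $g_n=\alpha\beta$ and $h_n=\alpha'\beta'$, where the four factors are independent with law $\mu^{*n}$. Substituting gives
\[
u_n=y_1e_1\cdots y_{2L}e_{2L},
\]
where each $y_j$ is one of the four factors or its inverse, and the $e_j\in\Gamma$ are constants.

Two consecutive terms $y_j,y_{j+1}$ could involve the same factor only at a place where $x_{i+1}=x_i^{-1}$. As the word is reduced, they are independent. By symmetry, both have law $\mu^{*n}$. Choose $k$ with $\mu^{*k}(e_j)>0$. The law of $y_je_jy_{j+1}$ is then at most $\mu^{*(2n+k)}/\mu^{*k}(e_j)$.

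Put $p_0=o$ and $p_j=y_1e_1\cdots y_je_jo$. With all error terms understood in probability, we obtain
\[
d(p_{j-1},p_j)=\ell n+o(n),\qquad d(p_{j-1},p_{j+1})=2\ell n+o(n).
\]
By the CAT(0) inequality, $p_j$ is within $o(n)$ of the midpoint of $[p_{j-1},p_{j+1}]$. Put $f_j=d(o,p_j)$. Convexity of $d(o,\cdot)$ gives
\[
f_{j+1}-f_j\geq f_j-f_{j-1}-o(n).
\]
Since $f_1-f_0=\ell n+o(n)$, we get $f_{2L}\geq2L\ell n-o(n)$. The reverse bound is the triangle inequality.
\end{proof}

\begin{corollary}\label{girth}
The group $\Gamma$ satisfies no law. If it is finitely generated, it has infinite girth.
\end{corollary}

\begin{proof}
Every law implies a law in two variables, and Proposition \ref{straight} rules these out.

For the girth we pad the generators with long words, a device familiar from \cite{Ak}. Let $s_1,\dots,s_k$ generate $\Gamma$, fix $L\geq1$, and put
\[
t_i=a^{2iL}\,b\,s_i\,b\,a^{(2i+1)L}.
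\]
At $(a,b)=(g_n,h_n)$, the tuple $(a,b,t_1,\dots,t_k)$ generates $\Gamma$. Let $u$ be a nonempty reduced word of length at most $L$ in these $k+2$ letters, and expand the $t_i$.

Between two successive constants $s_i^{\pm1}$ stands a word $b^{\pm1}a^pza^qb^{\pm1}$. Here $z$ is a reduced word in $a,b$ of length less than $L$, and $p,q$ are multiples of $L$ with $|p|,|q|>L$. If $z$ involves $b$, then the reduced form of $a^pza^q$ begins and ends with $a^{\pm1}$. If $z=a^r$, the same is true unless $p+r+q=0$. That equation forces $r=0$ and $p=-q$, so $u$ would contain $t_it_i^{-1}$ or $t_i^{-1}t_i$, which is excluded.

Hence free reduction does not cancel the letters $b^{\pm1}$ adjacent to the constants. The same is true before the first constant and after the last one. So $u$ takes the form in Proposition \ref{straight}, and its value is nontrivial with probability tending to $1$. There are only finitely many such $u$, so some value of $(g_n,h_n)$ works for all of them.
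\end{proof}

\section{Generating free groups}\label{sec-free}

The purpose of this section is to prove the following.

\begin{proposition}\label{free}
Let a countable group $\Gamma$ act by isometries on a weak visibility space $X$, and suppose that some admissible measure $\mu$ has positive drift. Then $\Gamma$ contains a free subgroup of rank $2$ acting properly discontinuously on $X$.
\end{proposition}

The proof takes three lemmas. Let $\nu$ be the law of the limit point in Theorem \ref{KM}, and let $\Lambda\subset X(\infty)$ be its support. Call a pair $(\xi,\eta)$ of boundary points \emph{dual} if there are $g_n\in\Gamma$ with $g_no\to\xi$ and $g_n^{-1}o\to\eta$.

\begin{lemma}\label{support}
The compact set $\Lambda$ is $\Gamma$-invariant. Every pair in $\Lambda\times\Lambda$ is dual, and the antipodal pairs form a dense $G_\delta$ subset of $\Lambda\times\Lambda$.
\end{lemma}

\begin{proof}
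Conditioning on the first step gives $\nu=\sum_s\mu(s)\,s_*\nu$. Hence $s\Lambda\subset\Lambda$ for all $s$ in the support of $\mu$. This support is symmetric and generating, so $\Lambda$ is invariant.

Let $w_n,w_n'$ be independent walks with limits $\xi,\xi'$. By Theorem \ref{KM}, almost surely
\[
d(w_no,w_n'o)/n\longrightarrow2\ell\sin\bigl(\angle(\xi,\xi')/2\bigr).
\]
On the other hand, $w_n^{-1}w_n'$ has law $\mu^{*2n}$, so the same quantity tends to $2\ell$ in probability. Thus $\nu\otimes\nu$-almost every pair is antipodal. The support of $\nu\otimes\nu$ is $\Lambda\times\Lambda$, so these pairs are dense. They form a $G_\delta$ set by \eqref{gdelta}.

The element $g_n=w_n(w_n')^{-1}$ also has law $\mu^{*2n}$. Along a suitable subsequence we have, almost surely,
\[
\frac{d(o,w_no)}n\to\ell,\qquad\frac{d(w_no,g_no)}n\to\ell,\qquad\frac{d(o,g_no)}n\to2\ell.
\]
So $\ca_o(w_no,g_no)\to0$, and therefore $g_no\to\xi$. Exchanging the two walks gives $g_n^{-1}o\to\xi'$. Thus almost every pair is dual. The set of dual pairs is closed by a diagonal argument, so it contains $\Lambda\times\Lambda$.
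\end{proof}

The next lemma is a case of the $\pi$-convergence of Papasoglu and Swenson \cite{PS}; see also \cite{Ka}. We include its short proof.

\begin{lemma}\label{contract}
Let $g_n$ be isometries with $g_no\to\xi$ and $g_n^{-1}o\to\eta$, where $\xi,\eta\in X(\infty)$. Let $K\subset X(\infty)$ be a compact set of antipodes of $\eta$. Then every neighborhood of $\xi$ contains $g_nK$ for all large $n$.
\end{lemma}

\begin{proof}
It suffices to show that $g_n\zeta_n\to\xi$ whenever $\zeta_n\to\zeta\in K$. Given $\delta>0$, choose $t$ with $\ca_o(\gamma_\zeta(t),\gamma_\eta(t))>\pi-\delta$. By continuity and monotonicity of comparison angles, for all large $n$ and all $T\geq t$ we have
\[
\ca_o(\gamma_{\zeta_n}(T),g_n^{-1}o)>\pi-\delta.
\]
The comparison angle of this triangle at $g_n^{-1}o$ is then less than $\delta$. Applying $g_n$ gives $\ca_o(g_no,g_n\gamma_{\zeta_n}(T))<\delta$.

Now let $T\to\infty$. For $s\leq d(o,g_no)$, the point of $[o,g_no]$ at distance $s$ from $o$ is within $\delta s$ of $\gamma_{g_n\zeta_n}(s)$. Since $g_no\to\xi$ and $\delta$ is arbitrary, $g_n\zeta_n\to\xi$.
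\end{proof}

We now use weak visibility. Recall the Kuratowski--Ulam theorem \cite[8.41]{Ke}: a Borel subset of a product of two compact metric spaces is residual if and only if a residual set of its sections is residual.

\begin{lemma}\label{baire}
There are points $\xi_1,\dots,\xi_4\in\Lambda$ with pairwise disjoint compact neighborhoods $K_1,\dots,K_4$ in $\Lambda$ such that $K_j$ consists of antipodes of $\xi_i$ whenever $i\neq j$.
\end{lemma}

\begin{proof}
All topological notions refer to $\Lambda$. Let $A_\xi$ be the set of antipodes of $\xi$ in $\Lambda$. By Lemma \ref{support} and the Kuratowski--Ulam theorem, $A_\xi$ is residual for a residual set of $\xi$. Fix such a $\xi$. By weak visibility, $A_\xi$ is the union of the closed sets
\[
A_{\xi,k}=\{\eta\in\Lambda:\Delta_t(\xi,\eta)\leq k\psi_\xi(t)\text{ for all }t\geq k\},\qquad k\geq1.
\]
By Baire's theorem, every nonempty open set meets the interior of some $A_{\xi,k}$. Hence the interior of $A_\xi$ is dense.

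Now consider
\[
\Omega=\{(\xi,\eta)\in\Lambda^2:\eta\text{ is an interior point of }A_\xi\}.
\]
Let $U$ run over a countable base of nonempty open sets. Then $\Omega=\bigcup_UC_U\times U$, where $C_U=\{\xi:\overline U\subset A_\xi\}$. By \eqref{dini} and monotonicity,
\[
C_U=\bigcap_{k\geq1}\bigcup_{t>0}\Bigl\{\xi\in\Lambda:\max_{\eta\in\overline U}\Delta_t(\xi,\eta)<t/k\Bigr\},
\]
so $\Omega$ is Borel. We have seen that a residual set of its sections is open and dense, so $\Omega$ is residual.

It follows that the quadruples with $(\xi_i,\xi_j)\in\Omega$ for all $i\neq j$ form a residual subset of $\Lambda^4$. Choose one. Its entries are pairwise antipodal, hence distinct, and any sufficiently small compact neighborhoods $K_j$ will do.
\end{proof}

\begin{proof}[Proof of Proposition \ref{free}]
Take $\xi_i$ and $K_i$ from Lemma \ref{baire}. By Lemma \ref{support} there are $g_n\in\Gamma$ with $g_no\to\xi_1$ and $g_n^{-1}o\to\xi_2$. Apply Lemma \ref{contract} to $g_n$ and to $g_n^{-1}$. Since $\Lambda$ is invariant, for large $n$ the element $g=g_n$ satisfies
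\[
g(K_1\cup K_3\cup K_4)\subset K_1,\qquad g^{-1}(K_2\cup K_3\cup K_4)\subset K_2.
\]
In the same way we find $h\in\Gamma$ with
\[
h(K_1\cup K_2\cup K_3)\subset K_3,\qquad h^{-1}(K_1\cup K_2\cup K_4)\subset K_4.
\]
Rename the four sets $K(g),K(g^{-1}),K(h),K(h^{-1})$. For letters $x,y$ with $y\neq x^{-1}$ we then have $xK(y)\subset K(x)$.

Given a nonempty reduced word $w=x_1\cdots x_k$, choose a letter $y\notin\{x_1,x_k^{-1}\}$. Then $wK(y)\subset K(x_1)$, which is disjoint from $K(y)$. So $g$ and $h$ generate a free group of rank $2$. Moreover, each of its nontrivial elements maps one of four disjoint compact sets into another, so these elements do not accumulate at the identity of $\Isom(X)$. The group is therefore discrete. As $X$ is proper, it acts properly discontinuously.
\end{proof}

\begin{remark}
Weak visibility was used only for pairs in $\Lambda$. A counterexample to Question \ref{question} would therefore have antipodal pairs, inside the support of a single random walk, that obey no common sublinear bound on $\Delta_t$.
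\end{remark}

\section{Almost solvability}\label{sec-solv}

Throughout this section, until the final proofs, $\Gamma$ acts properly discontinuously by isometries on a CAT(0) space $X$ with bounded packing. We prove the following. When $\Isom(X)$ acts cocompactly, part (a) is due to Caprace and Monod \cite{CM}.

\begin{proposition}\label{amenable}
Suppose that $\Gamma$ is amenable.
\begin{enumerate}
\item[(a)] There is a locally finite normal subgroup $T$ with $\Gamma/T$ almost solvable.
\item[(b)] If every element of $\Gamma$ has translation length zero, then $\Gamma/T$ can be taken almost nilpotent, and every finitely generated subgroup of $\Gamma$ is almost nilpotent.
\end{enumerate}
\end{proposition}

A \emph{$K$-approximate group} is a finite symmetric set $A\ni1$ in a group such that $A^2\subset EA$ for some symmetric set $E\subset A^3$ with $|E|\leq K$. We write $\gamma_j(G)$ for the $j$-th term of the lower central series of $G$.

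\begin{theorem}[Breuillard--Green--Tao {\cite[Theorem 1.6]{BGT}}]\label{BGT}
For every $K$ there is an integer $C$ with the following property. Every $K$-approximate group is covered by $C$ left cosets of a subgroup $G_0$ for which $\gamma_{C+1}(G_0)$ is finite.
\end{theorem}

Say that $N\leq\Gamma$ has \emph{almost fixed points} in a space if $\inf_x\max_{s\in S}d(x,sx)=0$ for every finite $S\subset N$. The first half of the next proof is the argument for the generalized Margulis lemma in \cite{BGT}, with the constants retained.

\begin{lemma}\label{margulis}
Let $N\leq\Gamma$ have almost fixed points in $X$, and let $T$ be its largest locally finite normal subgroup. Then $N/T$ is almost nilpotent, and so is every finitely generated subgroup of $N$.
\end{lemma}

\begin{proof}
Suppose that every ball of radius $4$ is covered by $P$ unit balls. For $x\in X$, put $A=\{g\in\Gamma:d(x,gx)\leq2\}$. Then $A^2x\subset B(x,4)$. If $g,g'\in A^2$ send $x$ into the same unit ball, then $g'\in gA$. Hence $A$ is a $2P$-approximate group. Let $C$ be the constant of Theorem \ref{BGT} for $K=2P$. It does not depend on $x$.

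Let $L\leq N$ be generated by a finite symmetric set $S\ni1$. Choose $x$ with $d(x,sx)\leq2/C$ for all $s\in S$. Then $S^C\subset A$. With $G_0$ as in Theorem \ref{BGT}, each set in the chain
\[
G_0\subset SG_0\subset\dots\subset S^CG_0
\]
is a union of at most $C$ cosets. So two consecutive sets coincide, and they equal $LG_0$. Therefore $L_0=L\cap G_0$ has index at most $C$ in $L$, and $\gamma_{C+1}(L_0)$ is finite. The centralizer of $\gamma_{C+1}(L_0)$ in $L_0$ is nilpotent and has finite index, so $L$ is almost nilpotent.

For finitely generated $L\leq N$, let $\mathcal S(L)$ be the set of subgroups $L_0\leq L$ of index at most $C$ with $\gamma_{C+1}(L_0)$ finite. These sets are finite and nonempty, and they form an inverse system under intersection. By compactness there is a compatible choice of $L_0\in\mathcal S(L)$ for all $L$. The union $N_0$ of the chosen subgroups has index at most $C$ in $N$, and
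\[
\gamma_{C+1}(N_0)=\bigcup_L\gamma_{C+1}(L_0)
\]
is locally finite. Let $N_1$ be the normal core of $N_0$ in $N$. Then $\gamma_{C+1}(N_1)$ is locally finite and normal in $N$, so it lies in $T$. Hence $N/T$ is almost nilpotent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{amenable}]
By Theorems \ref{AB} and \ref{depth}, there are spaces $X_0=X$ and $X_i=(X_{i-1})_{\xi_i}$ for $1\leq i\leq k$ such that $\Gamma$ fixes each $\xi_i\in X_{i-1}(\infty)$ and preserves a flat $F\subset X_k$. The Busemann characters and the action on $F$ define a homomorphism
\[
\rho:\Gamma\longrightarrow\R^k\times\Isom(F).
\]
Its image is an amenable real linear group, so it is almost solvable \cite[Theorem 1]{Tits}.

We claim that if $N\leq\Gamma$ fixes a point of $F$ and all the characters $\beta_{\xi_i}$ vanish on $N$, then $N$ has almost fixed points in $X$. It certainly has them in $X_k$. If it has them in $X_i$, they can be chosen in the dense image of $\pi_{\xi_i}$. By \eqref{lift}, points far along the corresponding rays are almost fixed points in $X_{i-1}$. The claim follows by descending induction.

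(a) Apply the claim and Lemma \ref{margulis} to $N=\ker\rho$. The subgroup $T$ is characteristic in $N$, hence normal in $\Gamma$. Both $N/T$ and $\Gamma/N$ are almost solvable, and therefore so is $\Gamma/T$.

(b) Busemann functions, the maps $\pi_{\xi_i}$ and the projection onto $F$ are $1$-Lipschitz. Hence all the characters $\beta_{\xi_i}$ vanish, and every element has translation length zero on $F$. Since $F$ is Euclidean, every element fixes a point of $F$.

The image $Q$ of $\Gamma$ in $\Isom(F)$ thus contains no nontrivial translation, and it embeds in an orthogonal group. Its closure there is an almost solvable compact Lie group, so $Q$ is almost abelian. Commuting elliptic isometries of $F$ have a common fixed point, because each preserves the affine fixed sets of the others and $F$ has finite dimension. So $Q$ has a finite orbit, and therefore a fixed point. The claim and Lemma \ref{margulis} now apply to $N=\Gamma$.
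\end{proof}

For visibility spaces we use two known facts. A parabolic isometry has translation length zero \cite{Wu}, and an axial isometry fixes no boundary points other than the ends of its axis (see \cite[Section 2]{JW}).

\begin{lemma}\label{visible}
Let $X$ be a visibility space and let $\Gamma$ be amenable. Then $|\cL(\Gamma)|\leq2$. Moreover, $\Gamma$ is almost cyclic or all its elements have translation length zero.
\end{lemma}

\begin{proof}
Flats in $X$ have dimension at most $1$. So both assertions are clear if $\Gamma$ preserves a flat. By Theorem \ref{AB} we may assume that $\Gamma$ fixes some $\xi\in X(\infty)$.

Suppose that $g\in\Gamma$ has positive translation length. After inverting $g$ if necessary, it translates an axis $c$ towards $\xi$. For $h\in\Gamma$, the elements $g^{-n}hg^n$ with $n\geq0$ move $c(0)$ by a bounded amount, so two of them coincide. Thus $h$ commutes with a positive power of $g$, and $hc$ is parallel to $c$. Hence $\Gamma$ preserves the parallel set $\R\times Y$ of $c$. The factor $Y$ is bounded, because $X$ is proper and contains no flat half-plane. The circumcenter of $Y$ gives an invariant line, and we are in the case already treated.

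Otherwise $\beta_\xi=0$, and $\Gamma o$ lies in a horosphere centered at $\xi$. By convexity, $b_\xi$ is then bounded above on $\gamma_\eta$ for every limit point $\eta$. If $\eta\neq\xi$, then $\gamma_\eta$ is asymptotic to a line from $\xi$ to $\eta$, along which $b_\xi\to+\infty$. So $\cL(\Gamma)\subset\{\xi\}$.
\end{proof}

We can now complete the proofs of the results in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Condition (2) implies amenability, so the two cases exclude each other. The group $\Gamma$ is countable. If it is nonamenable, Lemma \ref{drift} and Proposition \ref{free} give (1). In this case $\cL(\Gamma)$ contains $\Lambda$, which has at least four points by Lemma \ref{baire}. If $\Gamma$ is amenable, Proposition \ref{amenable}(a) gives (2). The assertions on visibility spaces follow from Lemma \ref{visible} and Proposition \ref{amenable}(b).
\end{proof}

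\begin{proof}[Proof of Theorem \ref{general}]
If $\Gamma$ is amenable, apply Proposition \ref{amenable}(a). Otherwise, apply Lemma \ref{drift} and Corollary \ref{girth} to $\Gamma$ and to its finitely generated nonamenable subgroups. A proper cocompact CAT(0) space has bounded packing, so the last assertion follows from Theorem \ref{AB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geometric}]
Since $\Isom(X)$ is second countable, $G$ has a countable dense subgroup $\Gamma$. A boundary point or flat invariant under $\Gamma$ would be invariant under $G$. By Theorem \ref{Iz}, any admissible measure on $\Gamma$ therefore has positive drift. Apply Corollary \ref{girth} and Proposition \ref{free}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torsion}]
By Theorem \ref{main} or Theorem \ref{general}, $\Gamma$ has a locally finite normal subgroup $T$ with almost solvable quotient. This quotient is a finitely generated torsion group, so it is finite. Then $T$ is finitely generated, and hence finite as well.
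\end{proof}

\end{document}
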